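\documentclass{amsart}
\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title{A short proof of the generalized canonical bundle formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

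\begin{document}

\begin{abstract}
We give a short proof of the canonical bundle formula of Han and Liu for
generalized pairs with real coefficients and arbitrary projective surjective
morphisms. No earlier canonical bundle formula is quoted, and we use no
variations of Hodge structure, foliations or minimal model program. Apart from
standard birational modifications, the proof rests on Nadel vanishing and
Castelnuovo--Mumford regularity. The negative part of the boundary is handled
by working with a direct image sheaf that does not grow when more poles are
allowed along it.
\end{abstract}

\maketitle

\section{Introduction}

When the log canonical divisor of a pair is pulled back along a morphism
$f\colon X\to Z$, one would like to recognize it as a log canonical divisor on
$Z$. Kodaira did this for elliptic surfaces. In higher dimensions, the work of
Kawamata, Ambro, Fujino--Gongyo and others (\cite{Kaw98,Amb04,FG14}) writes it
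as $K_Z+B_Z+M_Z$, where $B_Z$ records the singular fibres and $M_Z$ is the
push-forward of a nef divisor on a higher model of $Z$.

Such data form a generalized pair in the sense of Birkar--Zhang (\cite{BZ16}),
so it is natural to start from a generalized pair on $X$ as well. Filipazzi
treated this situation for rational coefficients and connected fibres
(\cite[Theorem~1.4]{Fil20}), and Han--Liu removed both restrictions
(\cite[Theorem~1.2]{HL21}). The purpose of this paper is to give a short
direct proof of the theorem of Han--Liu, in the following form.

\begin{thm}\label{thm: main}
Let $\FF\in\{\QQ,\RR\}$, let $S$ be a quasi-projective scheme, and let
$f\colon X\to Z$ be a surjective $S$-morphism between normal varieties that
are projective over $S$. Let $(X/S,B+\bfM)$ be a generalized pair with
coefficients in $\FF$ such that
\begin{itemize}
\item $(X/S,B+\bfM)$ is lc over the generic point of $Z$;
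\item $K_X+B+\bfM_X\sim_\FF f^*D$ for an $\FF$-Cartier $\FF$-divisor $D$ on $Z$.
\end{itemize}
Then $Z$ carries a generalized pair $(Z/S,B_Z+\bfM_f)$ with coefficients in
$\FF$ and with the following properties.
\begin{enumerate}
\item[(i)] $K_Z+B_Z+\bfM_{f,Z}=D$. Thus
$K_X+B+\bfM_X\sim_\FF f^*(K_Z+B_Z+\bfM_{f,Z})$.
\item[(ii)] If $B\ge0$, then $B_Z\ge0$. If $(X/S,B+\bfM)$ is sub-lc
(resp.~sub-klt), then so is $(Z/S,B_Z+\bfM_f)$. Hence the same holds for lc
and for klt.
\item[(iii)] If $\bfM$ is NQC, then so is $\bfM_f$.
\end{enumerate}
\end{thm}

\noindent Here NQC means a positive linear combination of nef $\QQ$-Cartier
b-divisors. Han--Liu assume that $\bfM$ is NQC, so Theorem~\ref{thm: main}
contains their statement. For connected fibres this assumption is already
known to be unnecessary (\cite[Theorem~11.4.4]{CHLX23},
\cite[Theorem~1.3]{Has26}).

The difficulty lies in the nefness of $\bfM_f$ when the fibres are connected.
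Han--Liu reduce to rational coefficients and quote Filipazzi's theorem. That
theorem is deduced from the Hodge-theoretic formula for usual pairs by means of
weak semistable reduction, dlt models and the minimal model program; the recent
papers \cite{Has26,Zha26} take the same route. The proofs in
\cite{ACSS21,CHLX23} avoid variations of Hodge structure, using instead the
cone theorem for foliations and the minimal model program. An analytic
treatment, in the K\"ahler setting, is given in \cite{HP24}.

Our proof of nefness has two steps, and it treats real coefficients, lc
singularities and the nef part all at once. First, we show that if a log
canonical divisor is pulled back from a Cartier divisor $L$ on a smooth
$n$-dimensional base, then $L+(n+1)H$ is nef for every very ample $H$
(Proposition~\ref{prop: criterion}). The boundary may have a negative part $E$,
provided that the sheaves obtained by pushing forward $\cO(A+kE)$, for a fixed
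ample $A$, stabilize as $k$ grows. Second, we apply this to the $r$-th fibre
power of a toroidal model of $f$. This multiplies the moduli part by $r$ and
leaves $n$ and $H$ unchanged, so the moduli part is nef.

Much of the technique is borrowed. Fibre powers are Viehweg's device
(\cite{Vie83}), and combining them with vanishing and regularity goes back to
Koll\'ar (\cite{Kol86}). The induction in Proposition~\ref{prop: criterion} is
modelled on Popa--Schnell (\cite{PS14}) and on the Siu--P\u{a}un induction with
an auxiliary ample divisor (\cite{Pau07}). The closest predecessor that we know
is \cite{Fuj16}, where Fujino applies the Popa--Schnell theorem to fibre powers
of a weakly semistable family whose general fibre has a good minimal model.
What we add is the use of the stable direct image, which makes it unnecessary
to contract $E$. For finite morphisms we use the averaging formula of
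\cite[Theorem~4.5]{HL21}, which comes from \cite[Lemma~1.1]{FG12}. We shorten
its verification by working on a single log smooth model.

\medskip

\noindent{\bf Notation and Conventions.} The ground field is $\CC$. Nefness and
(very) ampleness are understood over $S$. A \emph{contraction} is a projective
surjective morphism of normal varieties with connected fibres. Its generic
fibre, indicated by the subscript $\eta$, is geometrically normal and
geometrically integral. We write $\Gamma=\Gamma^+-\Gamma^-$ for the
decomposition of an $\RR$-divisor into effective parts without common
components, and snc for simple normal crossing.

\section{Preliminary}

\subsection{Generalized pairs}
We use the terminology of \cite[Section~2]{HL21}. A \emph{nef b-$\FF$-divisor}
$\bfM=\overline{M'}$ on a normal variety $X$, projective over $S$, is given by
a projective birational morphism $\rho\colon X'\to X$ from a normal variety and
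a nef $\FF$-Cartier $\FF$-divisor $M'$ on $X'$. One says that $\bfM$
\emph{descends} to $X'$, and one may replace $M'$ by its pull-back to any
higher model. Put $\bfM_X=\rho_*M'$. If $B$ is an $\FF$-divisor, not
necessarily effective, and $K_X+B+\bfM_X$ is $\FF$-Cartier, then
$(X/S,B+\bfM)$ is a \emph{generalized pair} with coefficients in $\FF$. Its
\emph{crepant boundary} $B'$ on $X'$ is defined by
\[
K_{X'}+B'+M'=\rho^*(K_X+B+\bfM_X).
\]
The pair is \emph{sub-lc} (resp.~\emph{sub-klt}) if the coefficients of $B'$
are $\le1$ (resp.~$<1$) on every such model. It is \emph{lc} (resp.~\emph{klt})
if moreover $B\ge0$.

\begin{rmk}\label{rmk: one model}
Let $D$ be an $\FF$-Cartier $\FF$-divisor on $Z$ and $\mu\colon Z'\to Z$ a
projective resolution. Suppose that
\begin{equation}\label{eq: decomposition}
\mu^*D=K_{Z'}+B_{Z'}+N,
\end{equation}
where $B_{Z'}$ is an $\FF$-divisor with snc support and $N$ is a nef
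$\FF$-divisor. Then $B_Z=\mu_*B_{Z'}$ and $\bfM_f=\overline N$ define a
generalized pair with $K_Z+B_Z+\bfM_{f,Z}=D$ and crepant boundary $B_{Z'}$. It
is sub-lc (resp.~sub-klt) if the coefficients of $B_{Z'}$ are $\le1$
(resp.~$<1$).
\end{rmk}

\subsection{Vanishing and regularity}
The multiplier ideal of an effective $\RR$-divisor $\Theta$ on a smooth variety
$Y$ is $\cJ(\Theta)=\pi_*\cO_{Y'}(K_{Y'/Y}-\lfloor\pi^*\Theta\rfloor)$, where
$\pi\colon Y'\to Y$ is a log resolution.

\begin{thm}[Nadel vanishing, {\cite[Theorem~3.4.2]{Fuj17}}]\label{thm: Nadel}
Let $h\colon Y\to W$ be a projective morphism and $L$ a Cartier divisor on $Y$
such that $L-K_Y-\Theta$ is $h$-ample. Then
$R^ih_*(\cJ(\Theta)\otimes\cO_Y(L))=0$ for $i>0$.
\end{thm}

\begin{thm}[Castelnuovo--Mumford, {\cite[Section~1.8]{Laz04}}]\label{thm: CM}
Let $Z$ be projective over an affine scheme, $H$ a very ample divisor and $\cF$
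a coherent sheaf on $Z$. If $H^i(Z,\cF(-iH))=0$ for all $i>0$, then $\cF$ is
globally generated.
\end{thm}

\subsection{Toroidal morphisms}
Let $\Sigma_X$ and $\Sigma_Z$ be reduced divisors on normal varieties $X$ and
$Z$. A morphism $f\colon(X,\Sigma_X)\to(Z,\Sigma_Z)$ is \emph{toroidal} if,
formally at each closed point of $X$, it is isomorphic to a dominant toric
morphism of toric varieties with their toric boundaries. We need two standard
facts, both read off from the local models.
\begin{enumerate}
\item[(T1)] $X\setminus\Sigma_X$ is smooth over $Z$, and $f^{-1}(\Sigma_Z)$ is
the union of the components of $\Sigma_X$ that do not dominate $Z$.
\item[(T2)] The reflexive sheaf $\Omega^1_X(\log\Sigma_X)$ is locally free and
is locally generated by the forms $du/u$ with $u$ a monomial. It contains
$f^*\Omega^1_Z(\log\Sigma_Z)$ as a subbundle. In particular, $K_X+\Sigma_X$ is
Cartier.
\end{enumerate}

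\begin{thm}[{\cite[Theorem~1.1]{ADK13}, \cite[Proposition~4.4]{AK00}}]
\label{thm: AK}
Let $f\colon X\to Z$ be a contraction and $W\subsetneq X$ a closed subset.
There is a commutative diagram
\[
\begin{tikzcd}
X' \arrow[r,"\rho"] \arrow[d,"f'"'] & X \arrow[d,"f"]\\
Z' \arrow[r,"\mu"] & Z
\end{tikzcd}
\]
in which $\rho$ and $\mu$ are projective and birational,
$f'\colon(X',\Sigma_{X'})\to(Z',\Sigma_{Z'})$ is an equidimensional toroidal
contraction, $Z'$ is smooth, $\Sigma_{Z'}$ is snc, and $\Sigma_{X'}$ contains
$\rho^{-1}(W)$ and all $\rho$-exceptional divisors.
\end{thm}

\section{A nefness criterion}

Throughout this section $g\colon Y\to Z$ is a contraction between smooth
varieties that are projective over $S$, and $n=\dim Z$.

\begin{defn}\label{def: negligible}
An effective $\RR$-divisor $E$ on $Y$ is \emph{negligible} over $Z$ if
\begin{enumerate}
\item[(a)] some birational morphism $Y_\eta\to Y_0$ onto a normal projective
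variety over $\CC(Z)$ contracts every component of $E_\eta$, and
\item[(b)] every prime divisor of $Z$ is the image of a prime divisor of $Y$
that is not a component of $E$.
\end{enumerate}
\end{defn}

This is a variant, allowing horizontal components, of Shokurov's very
exceptional divisors; compare \cite[Section~3]{Bir12} and
\cite[Chapter~III, \S5]{Nak04}. The section is devoted to the following
statement, in which it is essential that the bound does not involve $\dim Y$.

\begin{prop}\label{prop: criterion}
Let $\Gamma$ be an $\RR$-divisor on $Y$ with snc support and coefficients
$\le1$, such that $\Gamma^-$ is negligible over $Z$. Let $L$ be a Cartier
divisor on $Z$ such that $g^*L-(K_Y+\Gamma)$ is nef. Then $L+(n+1)H$ is nef for
every very ample divisor $H$ on $Z$.
\end{prop}

Negligibility enters only through the next lemma.

\begin{lem}\label{lem: stable}
Let $A$ and $E$ be integral divisors on $Y$, with $E$ negligible over $Z$. Then
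the ascending chain $\cV_k=g_*\cO_Y(A+kE)$, $k\ge0$, is eventually constant.
\end{lem}

\begin{proof}
Put $\kappa=\CC(Z)$, and regard all sections as elements of $\CC(Y)$. By (a),
the generic stalks of the $\cV_k$ lie in the finite-dimensional $\kappa$-vector
space $H^0(Y_0,\cO_{Y_0}(A_0))$, where $A_0$ is the push-forward of $A_\eta$.
After adding a multiple of $E$ to $A$, we may assume that they all equal one
space $V$. Then $\cV_k=\cV_0$ away from the image of the vertical part of $E$.

Let $T$ be one of the finitely many prime divisors in this image. Let
$F_1,\dots,F_s$ be the prime divisors of $Y$ with image $T$, where
$F_1\not\subset\Supp E$ by (b). Put $m_i=\mult_{F_i}g^*T$. The valuations
$v_i=\ord_{F_i}/m_i$ all extend $\ord_T$. We claim that $v_i-v_1$ is bounded on
$V\setminus\{0\}$.

Indeed, let $\widehat\cO$ be the completion of $\cO_{Z,T}$ and $\widehat\kappa$
its fraction field. The scheme $\widehat Y=Y\times_Z\Spec\widehat\cO$ is flat
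over $\widehat\cO$ with integral generic fibre, hence integral. Completion does
not change the closed fibre. So the maximal ideal of the local ring of
$\widehat Y$ at the generic point of $F_i$ is generated by a uniformizer of
$\cO_{Y,F_i}$, and this local ring is a discrete valuation ring. Thus $v_i$
extends to the function field of $\widehat Y$, and $e^{-v_i}$ is a norm on its
subspace $V\otimes_\kappa\widehat\kappa$. The claim follows, because all norms
on a finite-dimensional vector space over a complete valued field are
equivalent.

The stalk of $\cV_k$ at the generic point of $T$ is
\[
\{\varphi\in V\mid m_iv_i(\varphi)\ge-\mult_{F_i}(A+kE)\text{ for all }i\}.
\]
On these stalks $v_1$ has a lower bound independent of $k$, and by the claim so
does every $v_i$. For large $k$ the conditions with $F_i\subset\Supp E$ thus
hold on the union of the stalks, and the stalks stabilize.

It follows that for some $k_1$ all the $\cV_k$ with $k\ge k_1$ agree in
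codimension one. Being torsion-free, they lie in the coherent sheaf
$\cV_{k_1}^{\vee\vee}$, so the chain stabilizes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: criterion}]
We may assume that $S$ is affine. Let $E=\lceil\Gamma^-\rceil$, and let
$\Gamma_1$ be the sum of the components of $\Gamma$ with coefficient $1$. Choose
a very ample divisor $A$ on $Y$ such that $A+\Gamma_1$ is ample. By
Lemma~\ref{lem: stable} we can fix $k\ge0$ such that $P=A+kE$ satisfies
\[
\cV:=g_*\cO_Y(P)=g_*\cO_Y(P+E).
\]
This is a nonzero torsion-free sheaf. Write the image of $g^*\cV\to\cO_Y(P)$ as
$\fb\otimes\cO_Y(P)$, where $\fb$ is an ideal sheaf.

\medskip
\noindent{\bf Claim.} Let $Q$ be a Cartier divisor on $Z$. If $\cV(Q)$ is
globally generated, then so is $\cV(Q+L+(n+1)H)$.

\begin{proof}[Proof of the claim]
Choose $0<\epsilon<1$ so small that $H+\epsilon Q$ is ample and
\[
\Gamma_\epsilon:=\Gamma+E+\epsilon(kE-\Gamma_1)
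\]
has coefficients in $[0,1)$. This is possible because the coefficients of
$\Gamma+E$ along $E$ lie in $[0,1)$. The pair $(Y,\Gamma_\epsilon)$ is klt.

By assumption $\fb\otimes\cO_Y(P+g^*Q)$ is generated by finitely many global
sections. Let $\Theta\sim P+g^*Q$ be the divisor of a general linear
combination of them, and put $\cJ=\cJ(\Gamma_\epsilon+(1-\epsilon)\Theta)$. Take
a log resolution $\pi\colon Y'\to Y$ of $\fb$ and $\Gamma_\epsilon$, with
$\fb\cO_{Y'}=\cO_{Y'}(-\Phi)$. By Bertini's theorem, $\pi^*\Theta-\Phi$ is
smooth and transverse to the other divisors involved. Hence
\[
\lfloor\pi^*(\Gamma_\epsilon+(1-\epsilon)\Theta)\rfloor
\le\lfloor\pi^*\Gamma_\epsilon\rfloor+\Phi\le K_{Y'/Y}+\Phi,
\]
which gives $\fb\subset\cJ$. Therefore
\begin{equation}\label{eq: sandwich}
\cV=g_*(\fb\otimes\cO_Y(P))\subset g_*(\cJ\otimes\cO_Y(P+E))
\subset g_*\cO_Y(P+E)=\cV.
\end{equation}
For $j\ge1$ the divisor
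\begin{multline*}
P+E+g^*(Q+L+jH)-K_Y-\Gamma_\epsilon-(1-\epsilon)\Theta\\
\sim_\RR\epsilon(A+\Gamma_1)+g^*(jH+\epsilon Q)+(g^*L-K_Y-\Gamma)
\end{multline*}
is ample. We apply Theorem~\ref{thm: Nadel} both to $g$ and to $Y\to S$. The
Leray spectral sequence and \eqref{eq: sandwich} then give
\[
H^i(Z,\cV(Q+L+jH))=0\qquad\text{for all }i,j\ge1.
\]
Cohomology on $Z$ vanishes in degrees $>n$, so Theorem~\ref{thm: CM} proves the
claim.
\end{proof}

Start with any $Q$ for which $\cV(Q)$ is globally generated. By the claim,
$\cV(Q+m(L+(n+1)H))$ is globally generated for all $m\ge0$. Let $C\subset Z$ be
a curve in a fibre over $S$. The pull-back of $\cV$ to the normalization of
$C$, modulo torsion, is a vector bundle $\cV_C$ of positive rank. Globally
generated bundles have nonnegative degree, so
\[
\deg\cV_C+(\operatorname{rank}\cV_C)\bigl(Q+m(L+(n+1)H)\bigr)\cdot C\ge0.
\]
Letting $m\to\infty$ gives $(L+(n+1)H)\cdot C\ge0$.
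\end{proof}

\section{The generalized canonical bundle formula}

We begin with the nefness of the moduli part on a toroidal model. We then prove
Theorem~\ref{thm: main} for contractions and for finite morphisms, and combine
the two cases.

\begin{prop}\label{prop: toroidal}
Let $f\colon(X,\Sigma_X)\to(Z,\Sigma_Z)$ be a toroidal contraction between
varieties that are projective over $S$, with $Z$ smooth and $\Sigma_Z$ snc.
Suppose that
\begin{equation}\label{eq: toroidal}
K_X+\Delta+M=f^*(K_Z+\Sigma_Z+N),
\end{equation}
where $M$ is a nef $\RR$-Cartier $\RR$-divisor, $N$ is an $\RR$-divisor, and
$\Delta\le\Sigma_X$ is an $\RR$-divisor supported on $\Sigma_X$. Assume that
\begin{enumerate}
\item[(1)] some birational morphism $X_\eta\to X_0$ onto a normal projective
variety over $\CC(Z)$ contracts every component of $\Delta^-_\eta$, and
\item[(2)] every component of $\Sigma_Z$ is the image of a component of
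$\Delta$ with coefficient $1$.
\end{enumerate}
Then $N$ is nef.
\end{prop}

\begin{proof}
Put $G=\Sigma_X-\Delta\ge0$ and $\Lambda=K_X+\Sigma_X-f^*(K_Z+\Sigma_Z)$. Then
$\Lambda-G+M=f^*N$. In particular $G$ is $\RR$-Cartier.

Fix $r\ge1$. Let $U=X\setminus\Sigma_X$, and let $U^r\subset X^r$ be the
$r$-fold fibre products over $Z$. By (T1), $U^r$ is smooth over $Z$. Its
generic fibre is integral, so it is a smooth variety. Let $Y$ be a projective
resolution of the closure of $U^r$ in $X^r$, isomorphic over $U^r$, such that
$\Sigma_Y=Y\setminus U^r$ is an snc divisor. We have projections
$p_1,\dots,p_r\colon Y\to X$ and a contraction $g\colon Y\to Z$.

Let $\cE$ be the quotient of $\bigoplus_ip_i^*\Omega^1_X(\log\Sigma_X)$
obtained by identifying the $r$ copies of $g^*\Omega^1_Z(\log\Sigma_Z)$. By
(T2) it is locally free, and pulling back forms gives a map
$\cE\to\Omega^1_Y(\log\Sigma_Y)$. This map is an isomorphism on $U^r$. Its
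determinant therefore vanishes along a divisor $R\ge0$ supported on $\Sigma_Y$,
and
\[
K_Y+\Sigma_Y-R\sim g^*(K_Z+\Sigma_Z)+\sum_ip_i^*\Lambda.
\]
The divisor $\Gamma=\Sigma_Y-R-\sum_ip_i^*G$ is supported on $\Sigma_Y$, has
coefficients $\le1$, and satisfies
\begin{equation}\label{eq: power}
K_Y+\Gamma+\sum_ip_i^*M\sim_\RR g^*(K_Z+\Sigma_Z+rN).
\end{equation}

\noindent{\bf Claim.} $\Gamma^-$ is negligible over $Z$.

\begin{proof}[Proof of the claim]
(a) Consider the birational morphisms $Y_\eta\to(X_\eta)^r\to(X_0)^r$ of normal
projective varieties over $\CC(Z)$. Let $F'$ be a horizontal component of
$\Sigma_Y$ that is not contracted by the composite. On $(X_\eta)^r$ it is a
component of $X_\eta\times\dots\times F_\eta\times\dots\times X_\eta$, where $F$
is a component of $\Sigma_X$ that is not contracted in $X_0$. Near the generic
point of $F'$, the variety $Y$ coincides with
$U\times_Z\dots\times_ZX\times_Z\dots\times_ZU$. This is smooth over $X$, and
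its boundary is the pull-back of $\Sigma_X$. So $F'\not\subset\Supp R$, and
$\mult_{F'}\Gamma=\mult_F\Delta\ge0$ by (1).

(b) Let $T$ be a prime divisor of $Z$. Suppose first that
$T\not\subset\Sigma_Z$. By (T1), a prime divisor of $X$ with image $T$ meets
$U$. Hence the image of the smooth morphism $U^r\to Z$ meets $T$, and $T$ is
the image of a prime divisor of $Y$ not contained in $\Sigma_Y$.

Now suppose that $T\subset\Sigma_Z$. By (2), $T=f(F)$ for a component $F$ of
$\Sigma_X$ that is not a component of $G$. At a general point of $F$ there are
analytic coordinates $(x,z,y)$, with $z$ and $y$ tuples, in which
\[
\Sigma_X=F=(x=0)\quad\text{and}\quad f(x,z,y)=(x^m,z).
\]
The points $\bigl((x,z,y_1),\dots,(x,z,y_r)\bigr)$ form a smooth analytic
branch of the closure of $U^r$, and so an open subset of its normalization.
Since $Y$ is isomorphic to this normalization over the codimension one points,
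the locus $(x=0)$ determines a component $F'$ of $\Sigma_Y$. We have $g(F')=T$
and $p_i(F')=F$ for all $i$, so $F'$ is not a component of any $p_i^*G$. At a
general point of $F'$, the basis $dx/x,dz,dy_1,\dots,dy_r$ of
$\Omega^1_Y(\log\Sigma_Y)$ comes from $\cE$, so $F'$ is not a component of $R$
either. Thus $\mult_{F'}\Gamma=1$.
\end{proof}

The fractional parts $\{rN\}$ have fixed finite support and coefficients in
$[0,1)$. So we can choose a very ample divisor $H$ on $Z$ such that $H-\{rN\}$
is nef for all $r$. Put $L=K_Z+\Sigma_Z+\lfloor rN\rfloor+H$. By
\eqref{eq: power}, $g^*L-(K_Y+\Gamma)$ is nef. Proposition~\ref{prop: criterion}
now shows that
\[
K_Z+\Sigma_Z+\lfloor rN\rfloor+(\dim Z+2)H
\]
is nef for every $r$. Dividing by $r$ and letting $r\to\infty$, we find that
$N$ is nef.
\end{proof}

In the next two proofs we may assume, for any choice of $K_X$, that
\begin{equation}\label{eq: equality}
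K_X+B+\bfM_X=f^*D.
\end{equation}
Indeed, the difference of the two sides is a combination of principal divisors
$(\varphi)$, whose coefficients can be taken in $\FF_{>0}$ because
$-(\varphi)=(\varphi^{-1})$. Absorbing its pull-back into $\bfM$ preserves the
crepant boundaries, nefness and the NQC property.

\begin{prop}\label{prop: contraction}
Theorem~\ref{thm: main} holds when $f$ is a contraction.
\end{prop}

\begin{proof}
Take a model of $X$ to which $\bfM$ descends, and apply Theorem~\ref{thm: AK} to
this model and the support of its crepant boundary. We obtain
$\rho\colon X'\to X$, $\mu\colon Z'\to Z$ and an equidimensional toroidal
contraction $f'\colon(X',\Sigma_{X'})\to(Z',\Sigma_{Z'})$ such that
\[
K_{X'}+B'+M'=f'^*\mu^*D,\qquad \Supp B'\subset\Sigma_{X'},
\]
and $M'$ is nef. Let $T$ be a component of $\Sigma_{Z'}$. By
equidimensionality, every component $F$ of $f'^*T$ has image $T$. Put
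\[
t_T=\min_F\frac{1-\mult_FB'}{\mult_Ff'^*T}\in\FF
\]
and define
\[
\Delta=B'+\sum_Tt_Tf'^*T,\quad B_{Z'}=\sum_T(1-t_T)T,\quad
N=\mu^*D-K_{Z'}-B_{Z'}.
\]
Then
\begin{equation}\label{eq: normalized}
K_{X'}+\Delta+M'=f'^*(K_{Z'}+\Sigma_{Z'}+N).
\end{equation}
By (T1) and the choice of the $t_T$, the divisor $\Delta$ is supported on
$\Sigma_{X'}$, its vertical coefficients are $\le1$, and condition (2) of
Proposition~\ref{prop: toroidal} holds. The given pair is lc over the generic
point of $Z$. So the horizontal coefficients of $\Delta$ are $\le1$ as well,
and condition (1) holds for $X'_\eta\to X_\eta$. Hence $N$ is nef, and
Remark~\ref{rmk: one model} gives a generalized pair satisfying (i).

(ii) If $(X/S,B+\bfM)$ is sub-lc (resp.~sub-klt), then every $t_T$ is $\ge0$
(resp.~$>0$), and Remark~\ref{rmk: one model} applies. Suppose that $B\ge0$ and
that $T$ is not $\mu$-exceptional. Some prime divisor of $X$ has image
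$\mu(T)$. Its strict transform $F$ is a component of $f'^*T$ with
$\mult_FB'\ge0$, so $t_T\le1$. Thus $B_Z\ge0$.

(iii) If $\bfM$ is NQC, we may choose $X'$ so that $M'=\sum_ja_jM_j$ with
$a_j>0$ and $M_j$ nef $\QQ$-Cartier $\QQ$-divisors. Among the $a_j$ and the
coefficients of $\Delta$ and $N$, regard the irrational ones as unknowns. Then
\eqref{eq: normalized} is a system of linear equations over $\QQ$, so the given
solution is a convex combination of rational solutions arbitrarily close to it.
For solutions close enough, the $a_j$ stay positive, and the perturbed
coefficients of $\Delta$ keep their signs and stay below $1$.
Proposition~\ref{prop: toroidal} applies to each of them. Hence $N$ is a convex
combination of nef $\QQ$-divisors.
\end{proof}

\begin{rmk}
Since $(X',\Sigma_{X'})$ is lc, $t_T$ is the log canonical threshold of $f'^*T$
with respect to $(X',B')$ over the generic point of $T$. So $B_Z$ is the usual
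discriminant, as in \cite{Kaw98,Fil20}.
\end{rmk}

\begin{prop}\label{prop: finite}
Theorem~\ref{thm: main} holds when $f$ is finite.
\end{prop}

\begin{proof}
Let $X_1$ be a model of $X$ to which $\bfM$ descends, together with its
summands in the NQC case. By the flattening theorem
(\cite[Th\'eor\`eme~5.2.2]{RG71}) there is a projective resolution $Z_1\to Z$
such that the main component of $X_1\times_ZZ_1$ is flat, hence finite, over
$Z_1$. Replace $X_1$ by the normalization of this component. Let $Z'\to Z_1$ be
a log resolution of the union of the branch locus and the image of the crepant
boundary. Let $X'$ be the normalization of $Z'$ in $\CC(X)$.

We obtain birational morphisms $\rho\colon X'\to X$ and $\mu\colon Z'\to Z$ and
a finite morphism $f'\colon X'\to Z'$ of degree $d=\deg f$. The ramification
divisor $R$ of $f'$ and the crepant boundary $B'$ lie over an snc divisor.
Choose the canonical divisors so that $K_{X'}=f'^*K_{Z'}+R$. Pushing forward
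the equality $K_{X'}+B'+M'=f'^*\mu^*D$ gives \eqref{eq: decomposition} with
\[
B_{Z'}=\frac1df'_*(R+B'),\qquad N=\frac1df'_*M'.
\]

Let $q\colon\widetilde X\to Z'$ be the Galois closure of $f'$, and let
$q_1,\dots,q_d$ be the $Z'$-morphisms $\widetilde X\to X'$. Then
$q^*f'_*M'=\sum_iq_i^*M'$. To see this, we may assume by linearity that $M'$ is
Cartier. It is then principal locally over $Z'$, and the identity says that the
norm of a function is the product of its conjugates. Thus $N$ is nef, and
Remark~\ref{rmk: one model} gives (i). The same argument, applied to each
summand of $M'$, gives (iii).

For (ii), let $T$ be a prime divisor of $Z'$ and let $F_i$ be the prime
divisors over it. Let $e_i$ be their ramification indices, $d_i$ their degrees
over $T$, and $b_i=\mult_{F_i}B'$. Since $\sum_id_ie_i=d$, we have
\[
\mult_TB_{Z'}=\frac1d\sum_id_i(e_i-1+b_i)=1-\frac1d\sum_id_i(1-b_i).
\]
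This is $\le1$ (resp.~$<1$) if all the $b_i$ are. If $B\ge0$ and $T$ is not
$\mu$-exceptional, then no $F_i$ is $\rho$-exceptional, so all $b_i\ge0$ and
$\mult_TB_{Z'}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Write $f=h\circ g$, where $g\colon X\to W$ is a contraction and
$h\colon W\to Z$ is finite. Proposition~\ref{prop: contraction}, applied to $g$
and $h^*D$, gives a generalized pair on $W$ with $K_W+B_W+\bfM_{g,W}=h^*D$. It
is trivially lc over the generic point of $Z$. Now apply
Proposition~\ref{prop: finite} to $h$ and $D$. Properties (ii) and (iii) pass
through both steps.
\end{proof}

\section{An application}

Since $\bfM$ need not be NQC, the theorem of Chen--Zhang (\cite{CZ13}) for
generalized pairs follows at once. Compare \cite[Theorem~5.2]{HL21}, which
assumes that $\bfM$ is NQC and obtains in addition rational coefficients on
$Z$.

\begin{cor}
Let $S$ and $f\colon X\to Z$ be as in Theorem~\ref{thm: main}. Let
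$(X/S,B+\bfM)$ be an lc (resp.~klt) generalized pair with $-(K_X+B+\bfM_X)$ nef.
Then $Z$ carries an lc (resp.~klt) generalized pair with real coefficients such
that $K_Z+B_Z+\bfM_{f,Z}=0$. In particular, $-K_Z$ is pseudo-effective over $S$
if it is $\QQ$-Cartier.
\end{cor}

\begin{proof}
Add the pull-back of $-(K_X+B+\bfM_X)$ to $\bfM$. This does not change the
crepant boundaries, and Theorem~\ref{thm: main} applies with $D=0$.
\end{proof}

\end{document}
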